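# Dynamical propagation algebras are rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Laat, Vigolo and Winkel described the operators of finite dynamical propagation of a non-singular action as a quotient of an algebraic crossed product. They deduced that the closure $C^*_{\rm fp}(\Gamma\curvearrowright X)$ detects ergodicity and strong ergodicity. We show that it is a complete invariant: two arbitrary non-singular actions have Morita equivalent algebras if and only if they are boundedly stably orbit equivalent. Isomorphic algebras always give orbit equivalent actions. For several large classes, including all amenable actions, isomorphism is equivalent to bounded orbit equivalence. In particular, the algebra of an ergodic probability-preserving transformation determines it up to flip conjugacy.

## 1. Introduction

All actions are non-singular actions of countable groups on standard Borel spaces with non-zero σ-finite measures. Only the measure class matters, so we use probability measures and ignore null sets. Fix a proper integer-valued length function on each group, and let $\Gamma_r$ be the closed ball of radius $r$. The *orbit metric* is $d(x,x')=\min\{|\gamma|:\gamma x=x'\}$, with value $\infty$ between different orbits.

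For an operator $a$ on $L^2X$, put
$$[a]_r=\sup\{\|1_Ga1_F\| : G\cap\Gamma_rF=\emptyset\}.$$
The operator has *finite dynamical propagation* if $[a]_r=0$ for some $r$. It is *quasi-local* if $[a]_r\to0$ [LVZ]. Operators of the first kind form a \*-algebra $\mathbb C_{\rm fp}[\Gamma\curvearrowright X]$, with norm closure $C^*_{\rm fp}(\Gamma\curvearrowright X)$. Those of the second kind form a C\*-algebra $C^*_{\rm ql}(\Gamma\curvearrowright X)$.

### Previous results

De Laat, Vigolo and Winkel [dLVW, Theorem A] proved that $L^\infty X\rtimes_{\rm alg}\Gamma\to\mathbb C_{\rm fp}[\Gamma\curvearrowright X]$ is onto, and is an isomorphism for essentially free actions. They deduced that the action is ergodic if and only if $C^*_{\rm fp}$ is irreducible, and strongly ergodic if and only if $C^*_{\rm fp}$ contains the compact operators.

For purely atomic measures, $C^*_{\rm fp}$ is a uniform Roe algebra, and much more is known.

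- Following [ŠW], Baudier, Braga, Farah, Khukhro, Vignati and Willett [B+] proved that Morita equivalence of uniform Roe algebras characterises coarse equivalence of uniformly locally finite metric spaces. Martínez and Vigolo [MV] proved rigidity for non-uniform Roe algebras.
- Vignati [V] proved that isomorphism of uniform Roe algebras characterises bijective coarse equivalence. Zhang [Z] extended this to arbitrary uniformly locally finite coarse spaces.

Topologically free actions can also be recovered, up to continuous orbit equivalence, from isomorphisms that are assumed to preserve the diagonal [Li]. I know of no earlier theorem recovering non-atomic actions from the abstract algebra $C^*_{\rm fp}$.

### New results

Let $\Gamma\curvearrowright(X,\mu)$ and $\Lambda\curvearrowright(Y,\nu)$ be actions. A set $X_0\subseteq X$ is *cobounded* if $\Gamma_rX_0=X$ for some $r$. A *bounded stable orbit equivalence* is a measure-class-preserving isomorphism $\theta:X_0\to Y_0$ between cobounded sets such that for every $r$ there is $R$ with
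$$d(x,x')\le r\Rightarrow d(\theta x,\theta x')\le R,\qquad d(\theta x,\theta x')\le r\Rightarrow d(x,x')\le R.\tag{1}$$
It is a *bounded orbit equivalence* if $X_0=X$ and $Y_0=Y$. For free actions this means that both orbit cocycles take finitely many values on each group element.

**Theorem A.** *For any two non-singular actions, the following are equivalent.*

1. *The actions are boundedly stably orbit equivalent.*
2. *Their algebras $C^*_{\rm fp}$ are Morita equivalent.*
3. *Their algebras $C^*_{\rm ql}$ are Morita equivalent.*

*For essentially free actions, these are also equivalent to:*

4. *The reduced C\*-crossed products $L^\infty X\rtimes_r\Gamma$ and $L^\infty Y\rtimes_r\Lambda$ are Morita equivalent.*

No ergodicity, invariant measure, amenability or exactness is assumed, and the equivalence need not respect $L^\infty$.

**Theorem B.** *If $C^*_{\rm fp}(\Gamma\curvearrowright X)\cong C^*_{\rm fp}(\Lambda\curvearrowright Y)$, then the actions are orbit equivalent. Suppose moreover that $\Lambda\curvearrowright Y$ satisfies one of the following:*

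- *(a) its orbit relation is hyperfinite;*
- *(b) $L^\infty Y$ has no invariant mean;*
- *(c) it preserves $\nu$ and has spectral gap on $L^2Y\ominus\mathbb C$;*
- *(d) $\Lambda$ is a free group acting essentially freely.*

*Then the algebras are isomorphic if and only if the actions are boundedly orbit equivalent. For essentially free actions, the same statements hold for reduced crossed products.*

Thus in these cases the completion determines the \*-algebra of [dLVW, Theorem A] together with its diagonal. I do not know whether the last equivalence holds without (a)–(d).

Case (a) contains all actions of amenable groups [CFW] and all atomic actions. The coarse structure of a uniformly locally finite metric space is generated by countably many involutions. So the metric theorems of [B+] and [V] are atomic cases of Theorems A and B.

Cases (b) and (c) together contain all ergodic actions of property (T) groups. Indeed, an invariant mean gives almost invariant vectors in $L^2Y$, hence an equivalent invariant probability measure, and property (T) then gives spectral gap.

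**Corollary C.**

1. *If two essentially free actions have Morita equivalent algebras $C^*_{\rm fp}$, then the groups are coarsely equivalent.*
2. *Two ergodic automorphisms $S,T$ of non-atomic standard probability spaces have isomorphic algebras $C^*_{\rm fp}$ if and only if $S$ is conjugate to $T$ or $T^{-1}$.*
3. *For free ergodic probability-preserving actions of infinite finitely generated amenable groups, entropy is an isomorphism invariant of $C^*_{\rm fp}$.*

*Proof.* For 1, restrict $\theta$ to a typical orbit. For 2 and 3, Theorem B(a) gives a bounded orbit equivalence, which preserves the measures by ergodicity. For $\mathbb Z$, such an equivalence forces flip conjugacy [Bel], and the converse is clear. In the setting of 3, it preserves entropy [Au]. ∎

By contrast, all the actions in 2 and 3 have the same von Neumann crossed product.

### Methods

The discrete proofs start from rank-one projections and a unitary implementing the isomorphism. In our setting there may be no compact operators at all. We work instead with pure states over the Stone space of $L^\infty X$, and return to measurable maps using Gleason's selection theorem.

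Several ideas are adapted from the discrete theory. The Baire argument follows Braga and Farah [BF]. Random diagonal unitaries and invertible compressions are used in [Z]. The link between bijective rigidity and zeroth homology appears in [Kr].

The discrete bijection comes from Hall's theorem, whose measurable version fails even for hyperfinite graphs and for trees [La, Ku]. We replace it by integer flows obtained from winding numbers. The use of flows to build equidecompositions follows Marks and Unger [MU].

## 2. Roe-type algebras and their pure states

Write $A=L^\infty X$. A *Roe-type algebra* for $\Gamma\curvearrowright X$ is a C\*-algebra $\mathcal A$ on a separable Hilbert space such that:

- **(R1)** $\mathcal A$ contains a faithful, unital, normal copy of $A$, which is maximal abelian in $\mathcal A''$.
- **(R2)** There are unitaries $u_\gamma\in\mathcal A$ with $u_\gamma1_Fu_\gamma^*=1_{\gamma F}$.
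- **(R3)** $[a]_r\to0$ for every $a\in\mathcal A$, with $[a]_r$ defined as above.

Both $C^*_{\rm fp}$ and $C^*_{\rm ql}$ are Roe-type, using the Koopman unitaries. So is the reduced crossed product of an essentially free action. Each $[\cdot]_r$ is a seminorm, and
$$[a^*]_r=[a]_r,\qquad [ab]_{r+s}\le[a]_r\|b\|+\|a\|[b]_s.\tag{2}$$

Let $\hat X$ be the spectrum of $A$, with its induced action and orbit metric. We identify its clopen sets with measurable subsets of $X$ modulo null sets. The space $\hat X$ is extremally disconnected, which gives the following fact.

**Covering fact.** *A finite closed cover of a clopen set $U$ is refined by a finite clopen partition of $U$.*

Indeed, the interiors of the closed sets are clopen. The part of $U$ outside them is open and lies in a finite union of nowhere dense sets, so it is empty.

Call $F\subseteq X$ *$r$-separated* if its distinct points have distance greater than $r$. Borel graphs of bounded degree have finite Borel colourings [KST]. So $X$ has a finite partition into $r$-separated sets.

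Below, $U\downarrow x$ runs over the clopen neighbourhoods of $x\in\hat X$. A *symmetry* is a self-adjoint unitary.

**Lemma 1.** *Each $x\in\hat X$ extends uniquely to a state $\omega_x$ of $\mathcal A$. The formula $E(a)(x)=\omega_x(a)$ defines an equivariant conditional expectation onto $A$. If $F$ is $r$-separated, then*
$$\|1_F(a-E(a))1_F\|\le4[a]_r.\tag{3}$$
*Consequently,*
$$\lim_{U\downarrow x}\|1_Ua1_U-\omega_x(a)1_U\|=0.\tag{4}$$

*Proof.* Let $b=1_Fa1_F$. For a symmetry $w=1_G-1_{G^c}$,
$$\|wbw-b\|=2\|1_Gb1_{G^c}+1_{G^c}b1_G\|\le2[a]_r.$$
By the Markov–Kakutani theorem, the weakly closed convex hull of the elements $wbw$ contains some $h$ commuting with $A$. By (R1), $h\in1_FA$, and $\|b-h\|\le2[a]_r$.

Any state $\omega$ extending a point $x\in F$ satisfies $\omega(a)=\omega(b)$, so $|\omega(a)-h(x)|\le2[a]_r$. Apply this on a finite $r$-separated partition and let $r\to\infty$. This gives uniqueness of $\omega_x$ and continuity of $E(a)$. The two estimates give (3), and (4) follows. Equivariance follows from uniqueness. ∎

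In any representation of $\mathcal A$, not necessarily normal on $A$, let $e_x$ be the strong limit of $1_U$ as $U\downarrow x$. These projections are mutually orthogonal, and $u_\gamma e_xu_\gamma^*=e_{\gamma x}$. For a finite set $K$, put $e_K=\sum_{x\in K}e_x$.

By (4), $e_xae_x=\omega_x(a)e_x$. Hence **in an irreducible representation each $e_x$ has rank at most one**. Also, the sets $\Gamma_rU$ form a neighbourhood base of the finite set $\Gamma_rx$. Therefore
$$\|(1-e_{\Gamma_rx})ae_x\|\le[a]_r.\tag{5}$$

## 3. Uniform quasi-locality

Let $\mathcal A\supseteq A$ and $\mathcal B\supseteq B=L^\infty Y$ be Morita equivalent Roe-type algebras for the two actions. Their linking algebra $\mathcal C$ is unital and has full projections $p,q$ with
$$p+q=1,\qquad p\mathcal Cp=\mathcal A,\qquad q\mathcal Cq=\mathcal B.$$
By fullness, there are $t_1,\dots,t_l\in p\mathcal Cq$ with $\sum t_it_i^*=p$. Adding a similar family for $q$, we get a finite set $\mathcal T\subseteq p\mathcal Cq$ of contractions with
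$$\sum_{t\in\mathcal T}tt^*\ge p,\qquad\sum_{t\in\mathcal T}t^*t\ge q.\tag{6}$$

Let $H$ be the given Hilbert space of $\mathcal B$, and represent $\mathcal C$ on $K=\mathcal Cq\otimes_{\mathcal B}H$. Then $qK=H$, and $pK=\sum t_iH$ is separable. The representation is faithful because $q$ is full.

**Lemma 2.** *The algebra $A$ acts normally on $pK$.*

*Proof.* Split this representation of $A$ into its normal and singular parts [Ta, III.2.14]. The normal part is
$$K_0=\{\xi\in pK:\|1_F\xi\|\to0\text{ as }\mu(F)\to0\}.$$
It is invariant under the commutant of $\mathcal A$ on $pK$. It is also invariant under $\mathcal A$, by non-singularity and the estimate
$$\|1_Fa\xi\|\le[a]_r\|\xi\|+\|a\|\,\|1_{\Gamma_rF}\xi\|.$$
So the projection onto $pK\ominus K_0$ is central in $p\mathcal C''p$. It equals $zp$ for a central projection $z\in\mathcal C''$.

Now $zq$ is central in $\mathcal B''$, so $zq\in B$ by (R1). Hence $zp=\sum t_i(zq)t_i^*$ belongs to $\mathcal A$. It is central there, so (R1) gives $zp=1_Z$ for some $Z\subseteq X$.

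Suppose that $Z$ is not null. Then $L^\infty Z$ acts faithfully and singularly on the separable space $pK\ominus K_0$. An injective density operator on this space gives a faithful singular state of $L^\infty Z$. This is impossible, because every singular state vanishes on a non-zero projection [Ta, III.3.8]. ∎

**Lemma 3.** *For $s,t\in p\mathcal Cq$,*
$$\lim_{r\to\infty}\sup_{F\subseteq X}[s^*1_Ft]_r=0,\qquad\lim_{r\to\infty}\sup_{G\subseteq Y}[s1_Gt^*]_r=0.$$

*Proof.* By symmetry it suffices to prove the first statement. Define a \*-homomorphism $\sigma:\mathcal A\to M_l(\mathcal B)$ by $\sigma(a)=(t_i^*at_j)_{ij}$. Define $[\cdot]_r$ on $M_l(\mathcal B)$ using the projections $1_G\otimes1$. We have
$$s^*1_Ft=\sum_{i,j}(s^*t_i)\,\sigma(1_F)_{ij}\,(t_j^*t).$$
By (2), it is enough to show that $\sup_F[\sigma(1_F)]_r\to0$.

Fix $\varepsilon>0$. The measure algebra of $X$ is a complete metric space. By Lemma 2 the sets $\{F:[\sigma(1_F)]_r\le\varepsilon\}$ are closed, and by (R3) they cover it. By Baire's theorem, one of them contains a ball, with centre $F_0$ and radius $\eta$, say. Since $1_F=1_{F_0\cup F}-1_{F_0\setminus F}$, we get $[\sigma(1_F)]_r\le2\varepsilon$ whenever $\mu(F)<\eta$.

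Partition $X$ into sets $X_1,\dots,X_N$, each of which is an atom or has measure less than $\eta$. After increasing $r$, the bound $2\varepsilon$ holds for every subset of each $X_i$. Put $p_i=\sigma(1_{X_i})$, and choose $r'$ with $[p_i]_{r'}\le\varepsilon/N$ for all $i$.

For an arbitrary $F$, we have $\sigma(1_F)=\sum p_ib_ip_i$, where $b_i=\sigma(1_{F\cap X_i})$. Suppose that $G'\cap\Lambda_{r+2r'}G=\emptyset$. Then $1_{G'}\sigma(1_F)1_G$ is within $2\varepsilon$ of
$$1_{G'}\Big(\sum_ip_i\,\big(1_{\Lambda_{r'}G'}\,b_i\,1_{\Lambda_{r'}G}\big)\,p_i\Big)1_G.$$
Each inner bracket has norm at most $2\varepsilon$. The $p_i$ are orthogonal, so the sum also has norm at most $2\varepsilon$. Thus $[\sigma(1_F)]_{r+2r'}\le4\varepsilon$. ∎

## 4. Proof of Theorem A

For $t\in p\mathcal Cq$, define an upper semicontinuous function on $\hat X\times\hat Y$ by
$$k_t(x,y)=\inf\{\|1_Ut1_V\|:U\ni x,\ V\ni y\text{ clopen}\}.$$

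For $y\in\hat Y$, the state $c\mapsto\omega_y(qcq)$ is the unique extension to $\mathcal C$ of the character $y$ of $A\oplus B$. It is therefore pure. Let $H_y$ be its GNS space, with cyclic vector $\xi_y=e_y\xi_y$.

In any irreducible representation of $\mathcal C$, the two corners act irreducibly on the ranges of $p$ and $q$. So all $e_x$ and $e_y$ have rank at most one. In such a representation,
$$k_t(x,y)=\|e_xte_y\|\quad\text{whenever }e_x\ne0\text{ or }e_y\ne0.\tag{7}$$
Indeed, if $e_y\ne0$, then (4) gives
$$\inf_V\|1_Ut1_V\|^2=\omega_y(t^*1_Ut)=\|1_Ute_y\|^2,\tag{8}$$
and we let $U\downarrow x$. The other case is symmetric.

**Lemma 4.** *For some $\delta>0$, the closed set*
$$\Omega=\{(x,y):k_t(x,y)\ge\delta\text{ for some }t\in\mathcal T\}$$
*projects onto both $\hat X$ and $\hat Y$.*

*Proof.* Let $N=|\mathcal T|$. By Lemma 3, choose $r$ such that $[s^*wt]_r\le1/(2N)$ for all $s,t\in\mathcal T$ and all symmetries $w\in A$.

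Fix $y$ and work in $H_y$. By (6), some $t\in\mathcal T$ gives a vector $\xi=t\xi_y$ with $\|\xi\|^2\ge1/N$. The projection $e=e_{\Lambda_ry}$ has rank at most $|\Lambda_r|$. By (5) and (6), every symmetry $w\in A$ satisfies
$$\sum_{s\in\mathcal T}\|es^*w\xi\|^2\ge\frac1N-\frac N{4N^2}\ge\frac1{2N}.$$

Given a finite clopen partition $(F_i)$ of $\hat X$, average over all choices of signs in $w=\sum\pm1_{F_i}$. This gives
$$\frac1{2N}\le\sum_{s,i}\|es^*1_{F_i}\xi\|^2\le\max_i\|1_{F_i}\xi\|^2\sum_{s,i}\operatorname{Tr}(es^*1_{F_i}se)\le N|\Lambda_r|\max_i\|1_{F_i}\xi\|^2.$$

Put $\delta^2=1/(2N^2|\Lambda_r|)$. If $\|e_x\xi\|<\delta$ for all $x$, compactness would give a clopen partition with $\|1_{F_i}\xi\|<\delta$ for all $i$, a contradiction. So (7) gives an $x$ with $k_t(x,y)\ge\delta$.

The constant $\delta$ does not depend on $y$. Interchange the two actions and take the smaller constant. ∎

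**Lemma 5.** *For every $r$ there is $R$ such that, for $(x,y),(x',y')\in\Omega$,*
$$d(x,x')\le r\Rightarrow d(y,y')\le R,\qquad d(y,y')\le r\Rightarrow d(x,x')\le R.$$

*Proof.* By Lemma 3, choose $R$ with $[s^*u_\gamma1_Ut]_R\le\delta^2/2$ for all $s,t\in\mathcal T$, $\gamma\in\Gamma_r$ and $U$.

Suppose that $k_t(x,y)\ge\delta$, $k_s(x',y')\ge\delta$ and $x'=\gamma x$ with $\gamma\in\Gamma_r$. Work in $H_y$. By (7), $\|e_xte_y\|\ge\delta$. Thus $e_x$ and $e_{x'}$ have rank one, and (7) also gives $\|e_{y'}s^*e_{x'}\|\ge\delta$. Hence
$$\|e_{y'}s^*u_\gamma e_xte_y\|\ge\delta^2.$$
If $y'\notin\Lambda_Ry$, then (5) gives $\|e_{y'}s^*u_\gamma1_Ute_y\|\le\delta^2/2$ for every $U$. Letting $U\downarrow x$ gives a contradiction. The other implication is symmetric. ∎

**Proposition 6.** *There are a measurable map $f:X\to Y$ and a finite partition $X=U_1\sqcup\dots\sqcup U_n$ such that:*

1. *$f$ restricts to measure-class-preserving isomorphisms $U_i\to V_i\subseteq Y$;*
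2. *$f$ satisfies (1) and has cobounded image;*
3. *$1_{U_i}$ and $1_{V_i}$ are Murray–von Neumann equivalent in $\mathcal C$.*

*Proof.* By Gleason's theorem [Gl], a continuous surjection from a compact Hausdorff space onto an extremally disconnected one has a continuous section. So there are continuous maps $f:\hat X\to\hat Y$ and $g:\hat Y\to\hat X$ with $(x,fx),(gy,y)\in\Omega$. By Lemma 5, $f$ satisfies (1), and both $gf$ and $fg$ move points a bounded distance. In particular, finitely many translates of $f(\hat X)$ cover $\hat Y$.

*Local homeomorphisms.* By the covering fact, $\hat X$ splits into finitely many clopen sets $U$, on each of which $gf$ equals some $\gamma\in\Gamma$. Then $f|_U$ is injective.

By Lemma 5, the continuous map $h=f\gamma^{-1}g$ moves points a bounded distance. By the covering fact it is piecewise a translation, so it takes clopen sets to clopen sets. Since $hf=f$ on $U$, we have
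$$f(U)=h\big(g^{-1}(\gamma U)\big).$$
Thus $V=f(U)$ is clopen and $f:U\to V$ is a homeomorphism.

*Equivalence of projections.* Refine the partition so that on each piece $U$, a single $t\in\mathcal T$ satisfies $k_t(x,fx)\ge\delta$ throughout. By Lemma 3, choose $r$ such that $[t^*1_Ft]_r$ and $[t1_Gt^*]_r$ are at most $\delta^2/8$ for all $t\in\mathcal T$, $F$ and $G$. Refine again so that each $U$ and each $V=f(U)$ is $r$-separated.

Let $c=1_Ut1_V$. By (8), $E(t^*1_Ut)\ge\delta^2$ on $V$. So (3) gives $c^*c\ge\frac12\delta^21_V$. Symmetrically, $cc^*\ge\frac12\delta^21_U$. The polar part of $c$ therefore lies in $\mathcal C$ and is a partial isometry from $1_V$ to $1_U$.

*Return to the measure spaces.* Each homeomorphism $f_i:U_i\to V_i$ gives an isomorphism $L^\infty U_i\cong L^\infty V_i$. By von Neumann's point realisation theorem, it is induced by an almost everywhere unique measure-class-preserving isomorphism. These isomorphisms define $f$ on $X$.

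For $|\gamma|,|\lambda|\le r$, the partial homeomorphisms $f_j\gamma f_i^{-1}$ and $f_j^{-1}\lambda f_i$ have clopen domains and move points by at most $R$. By the covering fact, they are piecewise given by group elements of length at most $R$. By uniqueness, so are their point realisations. Hence (1) holds on a conull set. ∎

**Proof of Theorem A.** Suppose that some Roe-type algebras of the two actions are Morita equivalent, and take $f$ from Proposition 6. Let $Y_0=f(X)$, and choose a measurable set $X_0$ meeting each non-empty fibre of $f$ exactly once. The fibres have bounded diameter by (1), so $X_0$ is cobounded. Thus $\theta=f|_{X_0}$ is a bounded stable orbit equivalence. So each of 2, 3 and 4 implies 1.

Conversely, $\theta$ induces a unitary $W:L^2X_0\to L^2Y_0$ with $W1_FW^*=1_{\theta F}$. By (1), $[WaW^*]_R\le[a]_r$, and symmetrically. So $\operatorname{Ad}W$ identifies the corners of $\mathbb C_{\rm fp}$, $C^*_{\rm fp}$ and $C^*_{\rm ql}$ cut out by $1_{X_0}$ and $1_{Y_0}$. These projections are full by coboundedness. This proves 2 and 3.

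For essentially free actions, $\mathbb C_{\rm fp}$ is the algebraic crossed product [dLVW, Theorem A]. By (3), $E$ is its usual expectation. By (4), $\operatorname{Ad}W$ intertwines the expectations on the corners. These expectations are faithful on the reduced completions, so the isomorphism extends to those completions. This proves 4. ∎

When $X_0=X$ and $Y_0=Y$, this construction gives isomorphisms of the whole algebras. That proves the "if" part of Theorem B.

## 5. Isomorphisms and equidecompositions

From now on $\mathcal A\cong\mathcal B$, where $\mathcal B$ is $C^*_{\rm fp}(\Lambda\curvearrowright Y)$ or, for an essentially free action, the reduced crossed product. In both cases
$$\mathcal B_0=\operatorname{span}\{hu_\lambda:h\in B,\ \lambda\in\Lambda\}$$
is dense; in the first case this is [dLVW, Theorem A].

Take $\mathcal C=M_2(\mathcal B)$, so that $p$ is equivalent to $q$. Keep $f$ and $\theta:X_0\to Y_0$ from Section 4, and put $m(y)=|f^{-1}(y)|=\sum_i1_{V_i}(y)$. Proposition 6 gives $v_1,\dots,v_n\in\mathcal B$ with
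$$v_i^*v_j=\delta_{ij}1_{V_i},\qquad\sum_iv_iv_i^*=1.\tag{9}$$
If $\nu'\ll\nu$ is finite and invariant, then $a\mapsto\int E(a)\,d\nu'$ is a trace on $\mathcal B$, since $E$ is equivariant and $B$-bimodular. So (9) gives
$$\int m\,d\nu'=\nu'(Y).\tag{10}$$

We seek a measurable bijection $b:X\to Y$ with $d(bx,fx)<\infty$. Such a map is piecewise of the form $\lambda f$, so it is a measure-class-preserving orbit equivalence. If $d(bx,fx)$ is bounded, it is a bounded orbit equivalence.

### Orbit equivalence in general

Split $Y$ into invariant sets $Y_1$ and $Y_2$. Here $Y_1$ carries an equivalent finite invariant measure, and $Y_2$ carries no non-zero absolutely continuous finite invariant measure.

Over $Y_1$, run through all pairs $(\lambda,i)$. Match each still unmatched $x\in U_i$ with $\lambda f(x)$, if that point is still unmatched. At the end, no orbit contains both an unmatched point of $Y$ and the image of an unmatched point of $X$. Apply (10) to the restrictions of the invariant measure to the saturations of these two sets. It shows that both sets are null.

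The set $Z=Y_0\cap Y_2$ is cobounded in $Y_2$. So the orbit relation on $Z$ also has no non-zero absolutely continuous finite invariant measure. By Hopf's theorem it is compressible modulo a null set. Hence any finite number of disjoint copies of $Z$ embeds into $Z$ along orbits (see [DJK]).

Both $f^{-1}(Y_2)$ and $Y_2$ embed along orbits into finitely many copies of $Z$, and both contain a copy of $Z$. The Schröder–Bernstein construction gives the required bijection. This proves the first assertion of Theorem B.

### A cancellation lemma

A *set over $Y$* is a standard Borel space $Z$ with a Borel *location map* to $Y$ whose fibres have bounded size. Examples are subsets of $Y$, and $X$ with the location map $f$.

Write $Z\precsim Z'$ if, off an invariant null subset of $Y$, some Borel injection $Z\to Z'$ moves locations a bounded distance. Write $Z\approx Z'$ if there is such a bijection. By Schröder–Bernstein, $Z\precsim Z'\precsim Z$ implies $Z\approx Z'$. Let $NZ=Z\times\{1,\dots,N\}$.

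It remains to prove that $X\approx Y$ in cases (a)–(d).

We use Bernshteyn's measurable local lemma [Ber]. Consider a Borel family of constraints on functions from a standard Borel probability space to a finite set. Suppose that each constraint involves boundedly many variables, shares variables with at most $D$ others, and is violated by a uniformly random function with probability at most $P$. If $P(D+1)^8\le2^{-15}$, then there is a measurable solution.

**Lemma 7.** *For every $N$ there is $L$ such that $LZ\precsim NZ'$ implies $Z\precsim Z'$.*

*Proof.* Let $\iota:LZ\to NZ'$ be the given injection. We seek $\beta:Z'\to\{1,\dots,N\}$ whose graph meets $\iota(\{z\}\times\{1,\dots,L\})$ for each $z\in Z$. These constraints have $P\le e^{-L/N}$ and $D\le NL$. For $L$ large in terms of $N$, there is a solution measurable for the lift of $\nu$ to $Z'$.

Send $z$ to the first $z'$ for which $(z',\beta(z'))$ lies in $\iota(\{z\}\times\{1,\dots,L\})$. This map is injective because $\iota$ is. ∎

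### Case (b)

The $\approx$-classes form a commutative monoid under disjoint union, with algebraic preorder $\precsim$. Let $\alpha$ be the class of $X$ or of $Y$. Since $f(X)$ is cobounded, every class lies below a multiple of $\alpha$.

Tarski's theorem [TW] says that either $(N+1)\alpha\le N\alpha$ for some $N$, or some additive map to $[0,\infty]$ sends $\alpha$ to $1$. Such a map would be finite and non-zero on the class of $Y$. It would therefore give an invariant mean on $L^\infty Y$, which is excluded.

So $(N+1)\alpha\le N\alpha$, and by induction $k\alpha\le N\alpha$ for all $k$. Thus $L\beta\le N\alpha$ for every class $\beta$ and every $L$. Lemma 7 gives $\beta\le\alpha$. In particular $X\precsim Y\precsim X$. ∎

### Case (c)

For a measure-preserving action, a set $C$ of measure one is a *domain of expansion* if for every $\eta>0$ some finite set $S$ of group elements satisfies
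$$\nu(SF\cap C)\ge\min\{1-\eta,\ \nu(F)/\eta\}\qquad\text{for all }F\subseteq C.$$
Grabowski, Máthé and Pikhurko [GMP, §1.2], building on Lyons and Nazarov, proved the following. If $C$ is a domain of expansion, $C'$ has the same measure, and each is covered by finitely many translates of the other, then $C$ and $C'$ are Borel equidecomposable modulo null sets.

Apply this to $\Lambda\times\mathbb Z/n$ acting on $Y\times\mathbb Z/n$, with $\nu$ times counting measure. Take $C=Y\times\{0\}$ and $C'=\bigsqcup_iV_i\times\{i\}$. Spectral gap gives a finite $S$ and $c>0$ with $\nu(SF\setminus F)\ge c\,\nu(F)(1-\nu(F))$. Iterating this shows that $C$ is a domain of expansion. The measures agree by (10), and the covering condition holds by coboundedness. Hence $X\approx Y$. ∎

## 6. Integer flows: cases (a) and (d)

A *flow* is a bounded Borel function $\varphi:Y\times Y\to\mathbb R$ supported on pairs at bounded distance. Its divergence is
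$$\partial\varphi(y)=\sum_{y'}\big(\varphi(y,y')-\varphi(y',y)\big).$$

**Lemma 8.** *If an integer-valued flow has divergence $m-1$, then $X\approx Y$.*

*Proof.* Reverse the negative values and regard the flow as a directed multigraph of bounded degree. At each vertex, pair as many incoming edges as possible with outgoing edges, in a Borel way.

At $y\in Y_0$ this leaves $m(y)-1$ outgoing edges, which we label by the points of $f^{-1}(y)\setminus X_0$. At $y\notin Y_0$ it leaves one incoming edge. The pairings split the edges into trails. Each point of $X\setminus X_0$ starts exactly one trail, and each point of $Y\setminus Y_0$ ends exactly one. Discard the trails that have neither a start nor an end.

The edge set $\mathsf E$, located at the tails, is a set over $Y$. So $\mathsf E\precsim NY_0$ for some $N$. Take $L$ from Lemma 7. Cut each trail into consecutive blocks of $L$ edges, working from its start if it has one and from its end otherwise. Let $\Sigma$ be the set of complete blocks, located at their first vertices. Then $L\Sigma\precsim\mathsf E\precsim NY_0$. So there is an injection $\rho:\Sigma\to Y_0$ of bounded displacement.

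For each trail, list in order its starting label (if any), the points $\rho(\sigma)$ of its blocks, and its endpoint (if any). Consecutive entries are located a uniformly bounded distance apart. Define $b:X\to Y$ as follows:

- send each starting label to the next entry of its list;
- send $\theta^{-1}(\rho(\sigma))$ to the entry after $\rho(\sigma)$;
- use $\theta$ on the rest of $X_0$.

This is a bijection at bounded distance from $f$. ∎

### Matrices on orbits

Inequality (3) shows that $E(hu_\lambda)=h1_{\operatorname{Fix}\lambda}$. For $a=\sum h_\lambda u_\lambda\in\mathcal B_0$, put
$$a(y',y)=\sum_{\lambda:\ \lambda y=y'}h_\lambda(y').$$
This matrix depends only on $a$, since $a(\lambda y,y)=E(u_\lambda^*a)(y)$. The assignment respects products and adjoints.

On $\ell^2(O)$, for almost every orbit $O$, the matrix has norm at most $\|a\|$. This follows from $E(c^*a^*ac)\le\|a\|^2E(c^*c)$, applied to the countably many $\mathbb Q(i)$-linear combinations $c$ of the $u_\lambda$. Taking columns for $c$ gives the same bound for matrices over $\mathcal B_0$.

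Approximate each $v_i$ in (9) by some $T_i\in\mathcal B_01_{V_i}$. Put $T(y,x)=T_i(y,fx)$ for $x\in U_i$. For close enough approximations, on almost every orbit we get an operator $T:\ell^2(f^{-1}O)\to\ell^2(O)$ with
$$\|T^*T-1\|\le\tfrac14,\qquad\|TT^*-1\|\le\tfrac14.\tag{11}$$
Its entries are Borel, and for some fixed $r$ they vanish unless $d(y,fx)\le r$.

For an invertible operator $S$ with the same support as $T$, define
$$\varphi_S(y,y')=\sum_{x\in f^{-1}(y)}\operatorname{Re}\big(S(y',x)\,S^{-1}(x,y')\big).$$
The identities $S^{-1}S=1$ and $SS^{-1}=1$ give $\partial\varphi_S=m-1$.

These functions have an integrality property. Let $j$ be an integer-valued function on $O\times O$, and for $\zeta\in\mathbb T$ put $S_\zeta(y',x)=\zeta^{j(fx,y')}S(y',x)$. Suppose that only finitely many entries depend on $\zeta$, and that every $S_\zeta$ is invertible. Then, with normalised Haar measure,
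$$\int_{\mathbb T}\sum_{y,y'}j(y,y')\varphi_{S_\zeta}(y,y')\,d\zeta=\operatorname{Re}\int_{\mathbb T}\operatorname{Tr}\big(S_\zeta^{-1}\,\zeta\partial_\zeta S_\zeta\big)\,d\zeta\ \in\mathbb Z.\tag{12}$$
Indeed, $S^{-1}S_\zeta$ is a finite-rank perturbation of the identity, and the last integral is the winding number of its determinant.

### Case (d)

By (11) and the series $T^{-1}=\sum_k(1-T^*T)^kT^*$, the function $\varphi_T$ is a flow. Each orbit is a Cayley tree for a free basis of $\Lambda$. Route $\varphi_T$ along geodesics, and record the net amount on each tree edge $(y,sy)$, for $s$ in the basis. Only the finitely many words in $\Lambda_r$ are used, so the result is a flow with divergence $m-1$.

Fix a tree edge, and let $\chi$ be the indicator of the half-tree into which it points. The amount on this edge is the finite sum
$$\sum_{y,y'}\big(\chi(y')-\chi(y)\big)\varphi_T(y,y').$$
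Apply (12) with $j(y,y')=\chi(y')-\chi(y)$. Here $T_\zeta=\zeta^{\chi}\,T\,\zeta^{-\chi\circ f}$ is invertible and $\varphi_{T_\zeta}=\varphi_T$. So the amount is an integer, and Lemma 8 applies. ∎

### Case (a)

Join distinct points of $Y$ whose distance is at most $r$, and let $\varrho$ be the path metric of this graph. The *$k$-components* of a set are its components under steps of $\varrho$-length at most $k$ within the set.

**Step 1: a colouring $\chi:Y\to\{0,1\}$ whose colour classes have finite 6-components.** Colourings of this kind are known (compare [CM]); here is a short construction.

Write the orbit relation as an increasing union of finite Borel equivalence relations, with classes $[y]_j$. Let $N_k(y)$ be the $\varrho$-ball of radius $6k$ about $y$. Pass to a subsequence such that $\nu\{y:N_{j+1}(y)\not\subseteq[y]_j\}<2^{-j}$. By Borel–Cantelli,
$$h(y)=\min\{k\ge0:N_{j-k+1}(y)\subseteq[y]_j\text{ for all }j\ge k\}$$
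is finite almost everywhere.

If $y'\in N_1(y)$ and $h(y)=k$, then for $j\ge k+1$ we have
$$N_{j-k}(y')\subseteq N_{j-k+1}(y)\subseteq[y]_j=[y']_j.$$
By symmetry, $|h(y')-h(y)|\le1$. Let $\chi$ be the parity of $h$. On a monochromatic 6-component, $h$ has a constant value $k$. That component therefore lies in one finite class $[y]_k$.

Let $D$ be the set of points within $\varrho$-distance 2 of a point of the other colour. Call the 2-components of $D$ *walls*. We will use the following observation.

$(*)$ *The 2-neighbourhood of either colour class has finite 2-components.*

To see this, replace each point by a point of that colour within distance 2. Steps of length at most 2 become steps of length at most 6. In particular, walls are finite.

**Step 2: a flow with integer flux through every wall.** Fix an orbit, and let $z=(z_w)$ assign an element of $\mathbb T$ to each of its walls. Consider matrices $M$ indexed by sets over this orbit, with $\varrho$-propagation at most 2.

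Define $M_z$ as follows. If a non-zero entry has column location $y$ and row location $y'$ of different colours, these points lie in one wall $w$. Multiply that entry by $z_w^{\chi(y')-\chi(y)}$. Leave all other entries unchanged.

The two diagonal colour blocks are unchanged, and the two off-diagonal blocks are multiplied by diagonal unitaries. Hence $\|M_z\|\le2\|M\|$.

Three points at mutual distance at most 2 either have the same colour or lie in one wall. It follows that $T_z^*T_z=(T^*T)_z$ and $T_zT_z^*=(TT^*)_z$. By (11),
$$\|T_z^*T_z-1\|\le\tfrac12,\qquad\|T_zT_z^*-1\|\le\tfrac12.$$
So $T_z$ is invertible, and $T_z^{-1}=\sum_k(1-T_z^*T_z)^kT_z^*$ converges uniformly. Each entry of a partial sum is a Laurent polynomial in finitely many $z_w$, with Borel coefficients. Therefore, with product Haar measure,
$$\varphi=\int\varphi_{T_z}\,dz$$
is a flow. It is supported on pairs with $\varrho\le1$, and $\partial\varphi=m-1$.

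For each wall $w$,
$$\sum_{y,y'\in w}\big(\chi(y')-\chi(y)\big)\varphi(y,y')\in\mathbb Z.\tag{13}$$
Indeed, with the other coordinates fixed, the integral over $z_w$ is an integer by (12). This integer depends continuously on the other coordinates, which range over a connected space. So it is constant.

**Step 3: rounding.** Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_i$ keeps the pairs $(y,y')$ with $\chi(y)=i$. Then
$$\partial\varphi_0(y)=(1-\chi(y))(m(y)-1)-\sum_{y'}\big(\chi(y)-\chi(y')\big)\varphi(y',y).$$
This is an integer outside $D$. By (13), its sum over each wall is an integer.

Choose a spanning tree of each wall, with edges of $\varrho$-length at most 2. Working from the leaves, put a value in $[0,1)$ on each tree edge so that the resulting flow $\eta$ makes $\partial(\varphi_0+\eta)$ integral away from the root. The value at the root is then integral too, because the sum over the wall is.

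Both $\varphi_0+\eta$ and $\varphi_1-\eta$ now have integer divergence. By $(*)$, the graph supporting each of them has finite components. The integral flow theorem says that a real flow on a finite graph with integer divergence can be rounded to an integer flow with the same divergence, changing each value by less than 1. Apply it on every component. All these choices are made on finite sets, so a Borel linear order on $Y$ makes them Borel.

The sum of the two rounded flows is an integer flow with divergence $m-1$. Lemma 8 gives $X\approx Y$. This completes the proof of Theorem B. ∎
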